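\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\tr}{\operatorname{tr}}

\title[Feigin-Odesskii brackets and syzygies via tangency]
{Feigin-Odesskii brackets and syzygies via tangency to secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

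\begin{abstract}
We give a short proof of Polishchuk's theorem that Fisher's skew-symmetric matrix of quadrics,
attached to an elliptic normal curve $C\sub\P^{n-1}$, is a Poisson bracket inducing the
Feigin-Odesskii bracket $q_{n,1}(C)$. The proof works from the definitions of these two objects
and uses no formula for either of them.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $0$ and an elliptic normal curve $C\sub\P(V)$ of degree $n\ge 3$.
Put $L=\OO(1)|_C$ and trivialize $\omega_C$, so that Serre duality gives
$$V=H^0(L)^*\simeq \Ext^1(L,\OO).$$
Two constructions attach a bivector to this curve.
The first treats points of $\P(V)$ as extensions of $L$ by $\OO$ and produces the Feigin-Odesskii
Poisson bracket $q_{n,1}(C)$ on $\P(V)$ (see \cite{FO}, \cite{P98}, and Sec.\ \ref{FO-sec}).

The second, due to Fisher \cite{Fisher}, starts from a secant variety.
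Write $n=2r+c$ with $c\in\{1,2\}$. The ideal of $\Sec^rC$ in
$R=S(V^*)=k[x_1,\ldots,x_n]$ is generated by $c$ forms $F_1,\ldots,F_c$ of degree $n/c$.
Let $\nabla=(\pa F_a/\pa x_j)$ be their $c\times n$ Jacobian matrix. Fisher's matrix $\Om$ is the
skew-symmetric $n\times n$ matrix of quadratic forms whose columns generate the kernel of
$\nabla:R^n\to R^c$. It is determined up to a scalar (see Sec.\ \ref{sec-sec}).

The purpose of this note is to give a simpler proof of the following result of Polishchuk
\cite[Thm.\ A]{P22}.

\medskip

\noindent
{\bf Theorem A}. {\it (i) The bracket on $R$ with $\{x_i,x_j\}=\Om_{ij}$ satisfies the Jacobi identity,
and it induces on $\P(V)$ a nonzero multiple of $q_{n,1}(C)$.

\noindent
(ii) The equations of $\Sec^rC$ are Casimirs of this bracket: $\{x_i,F_a\}=0$ for $1\le i\le n$
and $1\le a\le c$.}

\medskip

The proof in \cite{P22} matches two explicit formulas, each established in another paper.
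One is the formula for $\Om$ in Weierstrass coordinates from \cite[Sec.\ 5]{Fisher}.
The other is the formula for $q_{n,1}(C)$ from \cite[Lem.\ 2.1, Prop.\ 5.8]{HP}, obtained by
writing the bracket as a triple Massey product, applying the cyclic symmetry of an
$A_\infty$-structure, and evaluating the result by means of the Szeg\"o kernel.

We use neither formula. By its definition, $q_{n,1}(C)$ kills every covector that comes from an
endomorphism of the extension. We check that the conormal vectors to $\Sec^rC$ (for odd $n$), or to the
determinantal hypersurfaces through it (for even $n$), are of this kind. It follows that $q_{n,1}(C)$ has a
quadratic lift for which the $F_a$ are Casimirs. The columns of this lift are then quadratic syzygies of
$\nabla$, and this forces it to be a multiple of $\Om$.
The only special results we quote are those that the statement of Theorem A presupposes:
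$q_{n,1}(C)$ is a nonzero Poisson bracket, and the forms $F_a$ and the matrix $\Om$ are well defined.

Several ingredients have appeared before. The relation between endomorphisms and the kernel of the bracket
is in \cite[Lem.\ 3.2]{P98} and \cite[Prop.\ 2.1.1]{MP}. The tangency that we verify directly
is also a consequence of the description of the symplectic leaves, announced in \cite{FO} and proved
in \cite{CKS}; see also \cite[Sec.\ 8]{GP}. The Casimirs are described in \cite[Sec.\ 5]{O}, and the
determinantal equations of secant varieties are classical (see \cite{vBH}).
The closest precedent for our strategy is \cite[Thm.\ 4.1]{Fisher}, which recognizes $\Om$ by its
tangency to all the secant varieties and two further conditions; Fisher checks these on his explicit formula.
For $n=5$, a characterization of $q_{5,1}(C)$ by the secant hypersurface is given in
\cite[Prop.\ 5.3]{Pym}. Our proof does not rely on the results listed in this paragraph.

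\section{Preliminaries}

Theorem A can be checked after extending the ground field, so we assume that $k$ is algebraically closed.

\subsection{Quadratic lifts with a given Casimir}

A {\it quadratic bivector} on $V$ is a skew-symmetric biderivation $\{\cdot,\cdot\}$ of $R$ taking pairs of
linear forms to quadratic forms. It extends to the field $k(V)$, and its restriction to the subfield $K$ of
functions of degree $0$ is a bivector $\Pi$ on $\P(V)$. For nonzero $\phi\in V$ we identify the cotangent
space of $\P(V)$ at $[\phi]$ with $\ker(\phi)\sub V^*$. Then $\Pi_\phi(x,y)=\{x,y\}(\phi)$ for
$x,y\in\ker(\phi)$. Every bivector on $\P(V)$ has such a lift (cf.\ \cite{B}, \cite{P97}): the Euler sequence
gives an exact sequence
$$0\to T_{\P(V)}\to {\bigwedge}^2V\ot\OO(2)\to{\bigwedge}^2T_{\P(V)}\to 0,$$
and $H^1(T_{\P(V)})=0$.

If a form $F$ vanishes at $\phi$, then its differential $d_\phi F\in V^*$ lies in $\ker(\phi)$ by Euler's
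identity. We say that $\Pi$ is {\it tangent to $F$} if $d_\phi F\in\ker\Pi_\phi$ at every nonzero point $\phi$
of the cone $F=0$. This is a closed condition on $\phi$, so it suffices to check it on a dense subset of the cone.

\begin{lem}\label{lift-lem}
Let $\Pi$ be a Poisson bivector on $\P(V)$, tangent to an irreducible form $F$ of degree $m$.

\noindent
(i) There is a quadratic Poisson bracket on $V$ that lifts $\Pi$ and has $F$ as a Casimir.

\noindent
(ii) Let $G$ be a form of degree $m$, not proportional to $F$. If $\Pi$ is tangent to $G-tF$ for infinitely many
$t\in k$, then $G$ is a Casimir of the same bracket.
\end{lem}

\begin{proof}
(i) Take any quadratic bivector $\{\cdot,\cdot\}'$ lifting $\Pi$, let $e=\sum x_i\pa/\pa x_i$, and set
$$\{g,h\}=\{g,h\}'+\frac{e(h)\{F,g\}'-e(g)\{F,h\}'}{mF}.$$
The correction term vanishes for $g,h\in K$, and $\{F,\cdot\}=0$ because $e(F)=mF$.
If $g$ and $h$ are linear forms, the numerator is a form of degree $m+2$. Its value at a nonzero point $\phi$
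of the cone $F=0$ is
$$\Pi_\phi\bigl(d_\phi F,\ h(\phi)g-g(\phi)h\bigr)=0,$$
so it is divisible by $F$. Thus $\{\cdot,\cdot\}$ is a quadratic bivector lifting $\Pi$.

Since $x^m\in K\cdot F$ for every linear form $x$, we have:
\begin{equation}\label{der-eq}
\text{a derivation of $k(V)$ that kills $K$ and $F$ is zero.}
\end{equation}
The expression $\{\{f,g\},h\}+\{\{g,h\},f\}+\{\{h,f\},g\}$ is a derivation in each argument. It vanishes
when $f,g,h\in K$, as $\Pi$ is Poisson, and also when one of the arguments is $F$.
Applying \eqref{der-eq} to one argument at a time, we see that it vanishes identically.

\noindent
(ii) Put $f=G/F\in K$. At a point $\phi$ with $F(\phi)\ne 0$ and $f(\phi)=t$ we have
$d_\phi f=d_\phi(G-tF)/F(\phi)$. So $d_\phi f\in\ker\Pi_\phi$ along infinitely many level hypersurfaces
of $f$, and their union is dense. Hence the derivation $\{f,\cdot\}$ kills $K$. It also kills $F$, so it is zero
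by \eqref{der-eq}. Therefore $G=fF$ is a Casimir.
\end{proof}

The idea of deducing the Jacobi identity from a Casimir of positive degree is taken from
\cite[Lem.\ 2.1.1]{P22}.

\subsection{The kernel of the Feigin-Odesskii bracket}\label{FO-sec}

From now on $\Pi=q_{n,1}(C)$. We recall its definition (see \cite[Sec.\ 3]{P98}, \cite[Sec.\ 2.1]{HP}).
Let
$$0\to\OO\xrightarrow{\ i\ }E\xrightarrow{\ p\ }L\to 0$$
be the extension with nonzero class $\phi\in V$, and let $\BB\sub\underline{\End}(E)$ be the bundle of
endomorphisms preserving $i(\OO)$. The map $h\mapsto ihp$ embeds $L^{-1}$ into $\BB$, and its image is the
orthogonal complement of $\BB$ for the trace form. This gives an exact sequence
$$0\to L^{-1}\to\underline{\End}(E)\to\BB^\vee\to 0,$$
with connecting map $\delta:H^0(\BB^\vee)\to H^1(L^{-1})=V$. Restriction to $L^{-1}\sub\BB$ gives a
map $\rho:H^0(\BB^\vee)\to H^0(L)$ with image $\ker(\phi)$. The map $\Pi_\phi:\ker(\phi)\to V/k\phi$ is
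defined by
\begin{equation}\label{Pi-def}
\Pi_\phi(\rho(u))=\delta(u) \bmod k\phi .
\end{equation}
The bivector $\Pi$ is Poisson \cite[Thm.\ 2.1]{P98}. It is nonzero, its generic rank being
$n-\gcd(n,2)$ \cite[Prop.\ 2.5]{HP}.

Given a line bundle $M$ on $C$, set $N=L\ot M^{-1}$ and consider the pairing
$$\mu_\phi:H^0(M)\times H^0(N)\to k,\qquad \mu_\phi(a,b)=\phi(ab).$$

\begin{lem}\label{ker-lem}
If $\mu_\phi(a,\cdot)=0$ and $\mu_\phi(\cdot,b)=0$, then $ab\in\ker\Pi_\phi$.
\end{lem}

\begin{proof}
Regard $a$ and $b$ as maps $a:\OO\to M$ and $b:M\to L$. By Serre duality, the two hypotheses say that
$a_*\phi\in\Ext^1(L,M)=H^0(N)^*$ and $b^*\phi\in\Ext^1(M,\OO)=H^0(M)^*$ vanish. So $a=\wt{a}i$ and
$b=p\wt{b}$ for some maps $\wt{a}:E\to M$ and $\wt{b}:M\to E$.
Let $u\in H^0(\BB^\vee)$ be the image of the endomorphism $\wt{b}\wt{a}$ of $E$. Then $\delta(u)=0$.
Also $\rho(u)=ab$, because $\tr(\wt{b}\wt{a}\,ihp)=h\cdot p\wt{b}\wt{a}i=h\cdot ab$ for a local section $h$
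of $L^{-1}$. Now apply \eqref{Pi-def}.
\end{proof}

\subsection{Secant varieties and Fisher's matrix}\label{sec-sec}

Let $\widehat{C}\sub V\setminus\{0\}$ be the punctured cone over $C$. A vector $v\in\widehat{C}$ lying over
$q\in C$ is the functional of evaluation at $q$, in some trivialization of $L|_q$.
The cone over $\Sec^rC$ is the closure of the set of sums $v_1+\ldots+v_r$ with $v_j\in\widehat{C}$.
In particular, its ideal is prime. As recalled in the Introduction, this ideal is generated by $c$ linearly
independent forms $F_1,\ldots,F_c$ of degree $n/c$ (see \cite[Sec.\ 8]{vBH}, \cite[Thm.\ 9.1]{Fisher}).
Every nonzero linear combination of the $F_a$ is irreducible, being an element of least degree in a prime ideal.

The matrix $\Om$ is defined by the following statement (\cite[Thm.\ 1.1]{Fisher} and the discussion after it).
There is a skew-symmetric $n\times n$ matrix of quadratic forms $\Om$, unique up to a scalar, that makes the sequence
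\begin{equation}\label{res-eq}
0\to R^c\xrightarrow{\ \nabla^T\ }R^n\xrightarrow{\ \Om\ }R^n\xrightarrow{\ \nabla\ }R^c
\end{equation}
exact. Neither this condition nor Theorem A is affected by a change of basis in the span of the $F_a$.

\section{Proofs}

\subsection{Tangency}

\begin{prop}\label{tan-prop}
(i) If $n$ is odd, then $\Pi$ is tangent to $F_1$.

\noindent
(ii) If $n$ is even, then $\Pi$ is tangent to infinitely many pairwise non-proportional linear combinations
of $F_1$ and $F_2$.
\end{prop}

\begin{proof}
(i) It suffices to consider $\phi=v_1+\ldots+v_r$, where the $v_j\in\widehat{C}$ lie over distinct points
$q_j$. Put $D=q_1+\ldots+q_r$. When $v_j$ moves in $\widehat{C}$, the sum stays in the cone $F_1=0$.
So $d_\phi F_1$ kills the tangent plane to $\widehat{C}$ at each $v_j$. In other words, as a section of $L$ it
vanishes on $2D$. Hence $d_\phi F_1=ab$, where $a\in H^0(\OO(D))$ is the canonical section and
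$b\in H^0(L(-D))$ also vanishes on $D$. Since $\phi$ kills every section of $L$ vanishing on $D$,
Lemma \ref{ker-lem} applies with $M=\OO(D)$.

\noindent
(ii) Let $M$ have degree $r+1=n/2$, so that $H^0(M)$ and $H^0(N)$ both have dimension $r+1$.
Choose bases $(a_i)$ and $(b_j)$ of these spaces. The products $a_ib_j\in H^0(L)$ are linear forms on $V$,
and their values at $\phi$ make up the matrix of $\mu_\phi$. Consider the form of degree $r+1$
$$\De_M=\det(a_ib_j)\in R.$$
Its differential is $d_\phi\De_M=\sum \gamma_{ij}a_ib_j$, where the $\gamma_{ij}$ are the cofactors of the matrix
of $\mu_\phi$. If $\De_M(\phi)=0$, then $\gamma_{ij}=\alpha_i\beta_j$, where $a=\sum\alpha_ia_i$ and
$b=\sum\beta_jb_j$ lie in the left and right kernels of $\mu_\phi$ (take $a=b=0$ if the corank exceeds $1$).
Thus $d_\phi\De_M=ab$, and $\Pi$ is tangent to $\De_M$ by Lemma \ref{ker-lem}.

For $v\in\widehat{C}$ the pairing $\mu_v$ has rank at most $1$. So $\De_M$ vanishes on $\Sec^rC$, and
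is therefore a linear combination of $F_1$ and $F_2$.

Finally, let $\phi=v_1+\ldots+v_{r+1}$, where the $v_j\in\widehat{C}$ lie over the points of a reduced divisor $D$
of degree $r+1$. Then $\mu_\phi$ is the pullback of a perfect pairing under the restriction maps
$H^0(M)\to H^0(M|_D)$ and $H^0(N)\to H^0(N|_D)$. Hence $\De_M(\phi)=0$ if and only if $\OO(D)$ is isomorphic
to $M$ or to $N$. Every line bundle of degree $r+1\ge 2$ is base point free, and so has the form $\OO(D)$ with
$D$ reduced. It follows that $\De_M\neq 0$ and that its zero set determines the unordered pair $\{M,N\}$.
Letting $M$ vary, we obtain infinitely many non-proportional forms.
\end{proof}

\subsection{Proof of Theorem A}

By Proposition \ref{tan-prop}, we may choose the generators $F_a$ so that $\Pi$ is tangent to $F_1$ and, if $n$ is
even, to $F_2-tF_1$ for infinitely many $t$. Lemma \ref{lift-lem} gives a quadratic Poisson bracket that lifts $\Pi$
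and has every $F_a$ as a Casimir. Let $P=(\{x_i,x_j\})$ be its matrix. It remains to show that $P$ is a nonzero
multiple of $\Om$.

The Casimir property says that $\nabla P=0$. By exactness of \eqref{res-eq}, $P=\Om A$ for some matrix $A$ over $R$.
Since the entries of both $P$ and $\Om$ are quadratic forms, we can take $A$ constant. Choose
$\epsilon\in k^*$ such that $1+\epsilon A$ is invertible. The matrix $\Om+\epsilon P$ is skew-symmetric, so
$$\Om+\epsilon P=\Om(1+\epsilon A)=(1+\epsilon A)^T\Om.$$
It thus has the same image and the same kernel as $\Om$, and \eqref{res-eq} stays exact with
$\Om+\epsilon P$ in place of $\Om$. By the uniqueness of $\Om$, we get $P=\lambda\Om$ with $\lambda\in k$.
Finally, $\lambda\neq 0$ because $\Pi\neq 0$. This proves both parts of the theorem.
\qed

\begin{rmk}
The appeal to uniqueness can be replaced by a direct check that $A$ is a scalar matrix.
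From $\Om A=A^T\Om$ we see that $A$ preserves $\ker\Om=\operatorname{im}\nabla^T$. So, as an operator on $V^*$,
it preserves the span of the $d_\phi F_a$ for every $\phi$. The dual operator $A^*$ therefore preserves the tangent
space $T$ to the cone over $\Sec^rC$ at a general point.

Let $q\mapsto v(q)$ be a rational section of $\widehat{C}\to C$, and let primes denote derivatives along a nonzero
vector field on $C$. By Terracini's lemma, $T$ has a basis $v_j=v(q_j)$, $v'_j=v'(q_j)$, $1\le j\le r$, where
$q_1,\ldots,q_r$ are general points of $C$. Moreover $v''_j\notin T$, since the divisor $2(q_1+\ldots+q_r)+q_j$ has
degree at most $n$ and does not belong to $|L|$. Write
$$A^*v_1=\sum_j(f_jv_j+g_jv'_j),$$
with $f_j,g_j$ rational functions on $C^r$. The derivative of the left side in $q_j$ is $A^*v'_1$ or $0$, so it lies
in $T$. Hence $g_jv''_j\in T$, and $g_j=0$ for all $j$. For $j>1$, the coefficient of $v'_j$ in the same
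derivative now gives $f_j=0$. Thus a general vector of $\widehat{C}$ is an eigenvector of $A^*$. As $\widehat{C}$ is
irreducible and spans $V$, the operator $A^*$ is scalar.
\end{rmk}

\end{document}
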